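\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{A short proof of the optimal boundary Harnack estimates for kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{kinetic, Fokker-Planck, boundary Harnack, grazing set, Campanato iteration}
\subjclass[2020]{35Q84, 35B65, 82C40}

\begin{abstract}
Kim and Weidner proved that, outside the incoming boundary layer, the quotient of two solutions to a kinetic Fokker-Planck equation with absorbing boundary is $C^{3/2}$ up to the grazing set, and $C^{1,1}$ if there are no sources. We give a short proof of this theorem. It rests on energy estimates and the maximum principle, and needs no blow-up argument, Liouville theorem, or previously known Schauder estimate. The $C^{3/2}$ estimate is obtained for $C^{1/2}$ diffusion coefficients and bounded sources of any size.
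\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the boundary behavior of solutions to
\begin{equation}\label{eq:PDE}
Lf:=\partial_tf+v\cdot\nabla_xf-\ddiv_v(A\nabla_vf)-B\cdot\nabla_vf=F\quad\text{for }x\in\Omega,\qquad f=0\quad\text{on }\gamma_- .
\end{equation}
Here $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $|B|\le\Lambda$. If $n_x$ is the outer normal of $\Omega\subset\R^n$, the outgoing, incoming and grazing boundaries $\gamma_+,\gamma_-,\gamma_0$ consist of the points $(t,x,v)$ with $x\in\partial\Omega$ at which $v\cdot n_x$ is positive, negative and zero, respectively.

Solutions are in general only $C^{1/2}$ at $\gamma_0$. Kim and Weidner \cite{KiWe26b} discovered that the quotient of two solutions is considerably smoother, and they determined its optimal regularity. Our purpose is to derive their estimates by a shorter and more elementary route.

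\subsection{Main result}
Let $Q_r=(-r^2,0]\times B_{r^3}\times B_r$ and $H_r=Q_r\cap\{x\in\Omega\}$. The incoming layer is
\[
\cR_-=\{\operatorname{dist}(x,\partial\Omega)\le-(v\cdot n_x)^3\},
\]
where $n_x$ is taken at the boundary point closest to $x$. All H\"older spaces are the kinetic ones, see Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a smooth domain and $0\in\partial\Omega$. There is $\rho=\rho(\Omega)>0$ with the following property. Let $f_1,f_2$ be bounded weak solutions to \eqref{eq:PDE} in $H_2$ with bounded sources $F_1,F_2$. Assume that $f_2,F_2\ge0$ and
\[
f_2(-1,-\rho^3n_0,0)=c_0>0,\qquad \|f_2\|_{L^\infty(H_2)}+\|F_2\|_{L^\infty(H_2)}\le Mc_0 .
\]
\begin{itemize}
\item[(i)] If $A\in C^{1/2}(H_2)$, then
\[
\|f_1/f_2\|_{C^{3/2}(H_{\rho/8}\setminus\cR_-)}\le Cc_0^{-1}\big(\|f_1\|_{L^\infty(H_2)}+\|F_1\|_{L^\infty(H_2)}\big).
\]
\item[(ii)] If $F_1=F_2=0$, $A\in C^{1+\eps}(H_2)$ and $B\in C^\eps(H_2)$ for some $\eps>0$, then
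\[
\|f_1/f_2\|_{C^{1,1}(H_{\rho/8}\setminus\cR_-)}\le Cc_0^{-1}\|f_1\|_{L^\infty(H_2)} .
\]
\end{itemize}
The constant $C$ depends only on $n,\Lambda,\Omega,M$, the indicated norms of the coefficients, and in (ii) on $\eps$.
\end{theorem}

This is \cite[Theorem 1.1]{KiWe26b}, and both exponents are shown to be optimal in that paper. We add two comments on the formulation.

\begin{remark}
(a) Our hypotheses in (i) are weaker. In \cite[Theorem 1.1]{KiWe26b} one assumes $A\in C^{1/2+\eps}$, $F_i\in C^\eps$, and that $\|F_2\|_{L^\infty}/c_0$ is small.

(b) In \cite[Section 5.4]{KiWe26b} the theorem is proved with the norms of $f_i$ and $F_i$ bounded by one, which corresponds to $M=2/c_0$. The statement in the introduction of that paper omits this normalization, but the dependence on $M$ cannot be dropped. Indeed, let $n\ge2$, $\Omega=\{x_n>0\}$, $A=I$, $B=0$, and let $\phi$ be the solution \eqref{eq:phi}. Take
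\[
f_1=\lambda\phi,\qquad f_2=\big(1+k\,\Gamma(t-t_0,v_1-3)\big)\phi,
\]
where $\Gamma$ is the one-dimensional heat kernel, extended by zero to negative times, and $t_0<0$ is close to $0$. Then $c_0$ does not depend on $k$. A bound for the seminorm of $f_1/f_2$ by $C(\|f_1\|_{L^\infty}+\|f_2\|_{L^\infty})$ with $C$ independent of $k$ would give, as $\lambda\to\infty$, a uniform bound for the seminorm of $(1+k\Gamma)^{-1}$. But these functions converge to $\mathbf 1_{\{t\le t_0\}}$ as $k\to\infty$.
\end{remark}

\subsection{Discussion of the literature}
H\"older continuity up to the boundary for \eqref{eq:PDE} is proved in \cite{Sil22}. The homogeneous solution $\phi$ of degree $1/2$ comes from the study of integrated Brownian motion \cite{Gol71,GJW99}. Its role in the boundary regularity is investigated in \cite{HLW24,Zhu25,KiWe26a}, and Schauder estimates away from $\gamma_0$ are established in \cite{RoWe25}. For boundary Harnack inequalities in Lipschitz graph domains, which is a different problem, see \cite{Nys26} and its references.

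The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{KiWe26b}. It starts from the expansions at $\gamma_0$ of \cite{KiWe26a}, which are obtained from a Liouville theorem by blow-up. It then uses a second blow-up involving both solutions, a Hopf lemma based on several auxiliary boundary value problems and pointwise gradient bounds, and Schauder estimates in the interior and at $\gamma_+$.

We use none of these results. Apart from classical facts, we quote only the H\"older estimate of \cite{Sil22} and the interior weak Harnack inequality of \cite{GuMo22}. Both hold for measurable coefficients.

\subsection{Strategy of the proof}
Put $\alpha=\frac12$ in case (i) and $\alpha=1$ in case (ii). As in \cite{DeSa15,KiWe26b}, we approximate $f_1$ by a polynomial multiple of $f_2$. The main observation is that this needs only the \emph{first nonzero term} in the expansion of a \emph{single} solution. At a grazing point, every solution satisfies
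\[
u=a\phi+O(r^{1/2+\alpha}),\qquad\text{and}\qquad u=(\ell\cdot v)\phi+O(r^{3/2+\alpha})\quad\text{if }a=0 .
\]
Apply the first formula to $f_1$ and $f_2$, and the second to $f_1-(a_1/a_2)f_2$. This gives
\begin{equation}\label{eq:idea}
f_1-\frac{a_1+\ell\cdot v}{a_2}\,f_2=O(r^{3/2+\alpha}).
\end{equation}
A Hopf lemma shows that $a_2\ge c$. Division by $f_2\approx r^{1/2}$ then explains the exponent $1+\alpha$.

All errors are measured in $L^2$, where the singularity of $\nabla_v\phi$ is harmless. Hence one iteration lemma of Campanato type reduces the expansions to constant coefficients, both at $\gamma_0$ and away from it. For constant coefficients the problem is one-dimensional. There we differentiate in $x_n$ and compare with concave functions of the two positive solutions $\phi$ and $\partial_{x_n}\phi$.

Several ideas are borrowed. Campanato's method \cite{Cam65} was applied to kinetic equations without boundary in \cite{DoYa22,Loh23}. The use of tangential differences, and the plan of first gaining a small exponent in one dimension and then raising it by the maximum principle, come from the Liouville theorem in \cite{KiWe26a}. From \cite{KiWe26b} we take the correctors in \eqref{eq:table}, the idea of continuing solutions across $\gamma_+$, and the plan of proving the Hopf lemma by a barrier and a perturbation. The extension of subsolutions by zero is taken from \cite{Sil22}, and Harnack chains along curves from \cite{CNP10}.

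\subsection{Outline}
Section \ref{sec:prelim} collects the basic tools, and Section \ref{sec:pos} deals with positivity. The expansions are proved in Section \ref{sec:const} for constant coefficients and in Section \ref{sec:var} in general. Section \ref{sec:Hopf} contains the Hopf lemma and Section \ref{sec:BH} the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Until Subsection \ref{sec:curved} we take $\Omega=\{x_n>0\}$, so that $\cR_-=\{x_n\le v_n^3\}$. We assume that $f_1,f_2$ solve \eqref{eq:PDE} in $(-2,0]\times(B_R\cap\Omega)\times B_R$ for some $R\le1$, that $f_2,F_2\ge0$, and that
\begin{equation}\label{eq:setting}
\rho=\frac R{100},\qquad f_2(-1,\rho^3e_n,0)=1,\qquad \|f_2\|_\infty+\|F_2\|_\infty\le M,\qquad\|f_1\|_\infty+\|F_1\|_\infty\le1 .
\end{equation}
Cases (i) and (ii) refer to Theorem \ref{thm:main}, and $\alpha\in\{\frac12,1\}$ is as above. We may assume $\eps<\frac12$. Constants $c,C>0$ may depend on $n,\Lambda,R,M,\eps$ and the norms of the coefficients. We write $T=\partial_t+v\cdot\nabla_x$, $\nabla=\nabla_v$ and $\ddiv=\ddiv_v$. A prime denotes the first $n-1$ components.

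\subsection{Kinetic geometry and H\"older spaces}
For $z=(t,x,v)$ let
\[
z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v),\qquad S_rz=(r^2t,r^3x,rv),\qquad |z|=\max\{|t|^{1/2},|x|^{1/3},|v|\}.
\]
Then $|z_0\circ z|\le|z_0|+|z|$ and $|z^{-1}|\le2|z|$. Translations $z\mapsto z_0\circ z$ and dilations $S_r$ preserve the form of the equation, and homogeneity always refers to $S_r$.

For $\sigma\in(0,2]$, the seminorm $[u]_{C^\sigma(U)}$ is the infimum of all $C$ with the following property. For each $z_0\in U$ there is a function $p(v)$, constant if $\sigma\le1$ and affine if $\sigma>1$, such that $|u(z)-p(v)|\le C|z_0^{-1}\circ z|^\sigma$ in $U$. For $\sigma=2$ we write $C^{1,1}$. The norm is obtained by adding $\sup_U|u|$.

We put $Q_r(z_0)=z_0\circ Q_r$, $H_r(z_0)=Q_r(z_0)\cap\{x_n>0\}$, and
\[
\|u\|_{z_0,r}=\Big(\frac1{|Q_r|}\int_{H_r(z_0)}|u|^2\Big)^{1/2},\qquad N_r(u)=\|u\|_r+r\|\nabla u\|_r .
\]
The center $z_0$ is omitted when it is clear. The distance to $\gamma_0$ is measured by $d(z)=(x_n^2+v_n^6)^{1/6}$. If $x_{0,n}\ge0$ and $d_0=d(z_0)>0$, then on $Q_{d_0/2}(z_0)$ we have
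\begin{equation}\label{eq:geom}
x_n\ge d_0^3/4\quad\text{if }x_{0,n}\ge|v_{0,n}|^3,\qquad\qquad|v_n|\ge d_0/4\quad\text{otherwise}.
\end{equation}
In particular, this cylinder does not meet $\gamma_-\cup\gamma_0$ if $z_0\notin\cR_-$.

\subsection{Weak solutions and regularity estimates}
Let $u,\nabla u,F,G\in L^2(H_r(z_0))$. We say that $u$ solves $Lu=F+\ddiv G$ in $H_r(z_0)$ with inflow $g$ if
\begin{equation}\label{eq:weak}
\int_{H_r(z_0)}\big(-uT\xi+A\nabla u\cdot\nabla\xi-\xi B\cdot\nabla u\big)=\int_{H_r(z_0)}(F\xi-G\cdot\nabla\xi)+\int_{\gamma_-}g\xi v_n
\end{equation}
for all $\xi\in C^1_c(\operatorname{int}Q_r(z_0))$ that vanish on $\gamma_+$. It suffices to take $\xi$ vanishing near $\gamma_+\cup\gamma_0$, as one sees by cutting off in the variable $x_n+(v_n)_+$. For continuous $u$ and $g$, the boundary condition means that $u=g$ on $\gamma_-$. \emph{Unless stated otherwise, solutions have zero inflow.}

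We quote two results.

\begin{theorem}[{\cite[Theorem 1.2]{Sil22}}]\label{thm:Sil}
There are $\nu,C>0$, depending only on $n,\Lambda$, such that every solution of $Lu=F$ in $H_1(z_0)$ with inflow $g$, where $x_{0,n}\ge0$, satisfies
\[
\|u\|_{C^\nu(H_{1/2}(z_0))}\le C\big(\|u\|_{z_0,1}+\|F\|_{L^\infty}+\|g\|_{C^\nu}\big).
\]
\end{theorem}

A bounded function $u$ with $\nabla u\in L^2_{\rm loc}$ is a supersolution if $L(\Upsilon(u))\le0$ in distributions for every convex nonincreasing $\Upsilon\in C^2(\R)$. The weak Harnack inequality has the following rescaled consequence.

\begin{theorem}[{\cite[Theorem 5]{GuMo22}}]\label{thm:WH}
Let $u\ge0$ be a supersolution in $Q_{40r}(z_0)$, where $40r\le1$. If $u\ge1$ on a quarter of the measure of $Q_r(z_0\circ(-\frac{19}2r^2,0,0))$, then $u\ge c(n,\Lambda)>0$ in $Q_r(z_0)$.
\end{theorem}

The next lemma contains the standard consequences of the energy method.

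\begin{lemma}\label{lem:energy}
In (a)--(c), let $u$ be bounded and continuous up to the boundary, with $Lu=F\in L^\infty$ inside its domain.
\begin{itemize}
\item[(a)] If $u$ is a solution in $H_r(z_0)$ and $r\le1$, then $N_{r/2}(u)\le C(\|u\|_r+r^2\|F\|_{L^\infty})$.
\item[(b)] Let $D\subset\{x_n>0\}$ be a product of bounded intervals and balls. If $F\le0$ in $D$, and $u\le0$ on $\partial D$ except possibly at the final time and on $\gamma_+$, then $u\le0$ in $D$.
\item[(c)] If $F\ge0$, then $u$, extended by the constant $\sup u$ to $\{x_n\le0,\ v_n<0\}$, is a supersolution across $\gamma_+$.
\item[(d)] If $F,G\in L^2$ and $r\|B\|_{L^\infty}$ is small, then $Lw=F+\ddiv G$ has a solution in $H_r(z_0)$ with $N_r(w)\le C(r^2\|F\|_r+r\|G\|_r)$. If $B=0$, there is likewise a solution in $L^2(\R^{1+n};H^1_0(B_1))$, with norm at most $C(\|F\|_{L^2}+\|G\|_{L^2})$.
\end{itemize}
\end{lemma}

\begin{proof}
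Convolution in $(t,x)$ commutes with $T$ and $\nabla$, so the chain rule holds in the interior. For $w=(u-s)_+$ and test functions $\xi\ge0$ it gives
\begin{equation}\label{eq:energy}
\int\xi A\nabla w\cdot\nabla w\le\int\Big(\tfrac12w^2T\xi-wA\nabla w\cdot\nabla\xi+\xi w(B\cdot\nabla w+F)\Big).
\end{equation}
This remains true if the support of $\xi w$ reaches faces through which $T$ points outwards, such as $\gamma_+$ and the final time. Indeed, multiply $\xi$ by cutoffs $\vartheta(t,x)\uparrow1$ that vanish near these faces and satisfy $T\vartheta\le0$ on that support.

Now (a) follows by applying \eqref{eq:energy} to $\pm u$, with $\xi$ the square of a cutoff function, and letting $s\downarrow0$. For (b) take $\xi=e^{-Ct}$ with $C$ large, which gives $w=0$ for every $s>0$. In (c), the function $\Upsilon(u)-\Upsilon(\sup u)$ is a nonnegative subsolution in $\{x_n>0\}$. The same cutoffs $\vartheta$ show that its extension by zero is a subsolution across $\gamma_+$.

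For (d) we use Lions' theorem \cite[Chapter III, Theorem 1.1]{Lio61}. Let $\mathcal V_0$ be a subspace of a Hilbert space $\mathcal V$. Let $b$ be a bilinear form on $\mathcal V\times\mathcal V_0$, continuous in its first argument, with $b(\xi,\xi)\ge c\|\xi\|^2$. Then every bounded functional $l$ on $\mathcal V_0$ equals $b(w,\cdot)$ for some $w$ with $\|w\|\le\|l\|/c$. We take $\mathcal V=L^2_{t,x}H^1_0(B_r(v_0))$, the test functions as $\mathcal V_0$, and the left side of \eqref{eq:weak} as $b$. Coercivity follows from $-\int\xi T\xi=\frac12\int_{\gamma_-}\xi^2v_n\ge0$ and Poincar\'e's inequality in $v$. On $\R^{1+n}\times B_1$ the boundary term is absent.
\end{proof}

\subsection{The profile and a barrier}
In one dimension we write $K=v\partial_x-\partial_v^2$ and $\gamma_-=\{x=0,\ v>0\}$. Define
\begin{equation}\label{eq:phi}
\phi(x,v)=\int_0^\infty(x-sv^3)_+^{1/6}\,s^{-4/3}e^{-1/(9s)}\,ds .
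\end{equation}
This is a multiple of the function in \cite{Gol71,GJW99}, written in a form that shows the properties we need. In higher dimensions, $\phi$ and its derivatives $\phi_x,\phi_v,\dots$ are evaluated at $(x_n,v_n)$.

\begin{lemma}\label{lem:phi}
The function $\phi$ is homogeneous of degree $\frac12$, smooth on $\{x\ge0\}\setminus\{0\}$, and satisfies $K\phi=0$. It vanishes with all its derivatives on $\gamma_-$. At all other points of $\{x\ge0\}\setminus\{0\}$ we have $\phi>0$, $\phi_x>0$ and $\phi_v<0$.
\end{lemma}

\begin{proof}
Homogeneity is clear. For $v\ne0$ we have
\[
\phi(x,v)=\int_0^\infty y^{1/6}J(x-y,v)\,dy,\qquad J(x,v)=|v||x|^{-4/3}e^{-v^3/(9x)}\mathbf 1_{\{xv>0\}} .
\]
The kernel $J$ is smooth in $\{v\ne0\}$ and satisfies $KJ=0$ there, so the same holds for $\phi$. Also, $\phi=0$ for $x\le0<v$.

By homogeneity, $y(v)=\phi(1,v)$ solves $y''+\frac13v^2y'-\frac16vy=0$ for $v\neq0$. Substituting $\tau=s|v|^3$ in the difference quotient and integrating by parts, we find
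\begin{align*}
y'(0+)&=\int_0^\infty\big((1-\tau)_+^{1/6}-1\big)\tau^{-4/3}d\tau=-\tfrac12\int_0^1(1-\tau)^{-5/6}\tau^{-1/3}d\tau,\\
y'(0-)&=\int_0^\infty\big(1-(1+\tau)^{1/6}\big)\tau^{-4/3}d\tau=-\tfrac12\int_0^\infty(1+\tau)^{-5/6}\tau^{-1/3}d\tau .
\end{align*}
Both integrals on the right equal the Beta value $\mathrm B(\frac23,\frac16)$. Hence $y$ is smooth and $y'(0)<0$. The remaining signs follow by differentiating \eqref{eq:phi}.
\end{proof}

Let $\eta=\frac1{2(n+1)}$, and for $\delta\in(0,1)$ consider the box
\[
D=\{-1<t<0,\ |x'|<1,\ |v'|<1,\ 0<x_n<\delta,\ -2\eta<v_n<\eta/2\}.
\]
Let $\Sigma$ be the union of its closed faces $t=-1$, $|x'|=1$, $|v'|=1$, $v_n=-2\eta$ and $v_n=\eta/2$.

\begin{lemma}\label{lem:barrier}
There are $\delta=\delta(n)$ and a function $\psi$ such that $\psi-\phi$ is a polynomial vanishing at the origin, $(T-\Delta_v)\psi\le0$ in $D$, $\psi<0$ on $\Sigma$, and $\psi\le0$ on $\overline D\cap\gamma_-$.
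\end{lemma}

\begin{proof}
Let $p(s)=s^3+s^2-s$ and
\[
P=t-|x'|^2-|v'|^2+(n+1)\big(\eta^2p(v_n/\eta)+6x_n/\eta\big).
\]
Then $(T-\Delta_v)P=-3-2v'\cdot x'<0$ in $D$. We have $p\le1$ on $[-2,\frac12]$, $p<0$ at both endpoints, and $p\le0$ on $[0,\frac12]$. Since $(n+1)\eta^2<1$, it follows that $P<0$ on $\Sigma\cap\{x_n=0\}$ and $P\le0$ on $\overline D\cap\gamma_-$. For small $\delta$ we therefore have $P<0$ on $\Sigma$. Take $\psi=\phi+CP$ with $C$ large.
\end{proof}

\section{Propagation of positivity}\label{sec:pos}

A \emph{path} is a curve $Z(s)=(s,X(s),\dot X(s))$, $s\in[t_0,t_1]$, with $X\in C^2$.

\begin{lemma}\label{lem:chain}
Let $u\ge0$ be a supersolution in a relatively open set $U\subset\{t\le0\}$ that contains the path $Z$. If $r\le r_0$ and $u\ge1$ on half of $Q_r(Z(t_0))$, then $u\ge c$ in $Q_r(Z(t_1))$. Here $r_0$ depends only on $t_1-t_0$, $\|X\|_{C^2}$ and the distance from $Z$ to $\{t\le0\}\setminus U$, and $c$ depends also on $r,n,\Lambda$.
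\end{lemma}

\begin{proof}
Divide $[t_0,t_1]$ into equal steps of length $h$, where $h/r^2\to\frac{19}2$ as $r\to0$. By Taylor's formula,
\[
S_{1/r}\big(Z(s)^{-1}\circ Z(s+h)\big)=\big(h/r^2,O(r),O(r)\big).
\]
So for small $r$, the cylinder $Q_r(Z(s+h)\circ(-\frac{19}2r^2,0,0))$ covers three quarters of $Q_r(Z(s))$. Apply Theorem \ref{thm:WH} once for each step.
\end{proof}

\begin{lemma}\label{lem:pos}
If $\mathcal K\subset\overline{H_{4\rho}}\setminus(\gamma_-\cup\gamma_0)$ is compact, then $f_2\ge c(\mathcal K)>0$ on $\mathcal K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy}(c), $f_2$ extends to a nonnegative supersolution in
\[
U=\big((-2,0]\times B_R\times B_R\big)\cap\big(\{x_n>0\}\cup\{v_n<0\}\big).
\]
By Theorem \ref{thm:Sil}, $f_2\ge\frac12$ in a cylinder of fixed size at $z_*=(-1,\rho^3e_n,0)$. We can join $z_*$ to any $(t,x,v)\in\mathcal K$ by a path in $U$: follow the segment from $\rho^3e_n$ to $x$ at constant speed, and adjust the velocity during a short time at each end. This also works if $x_n=0$, because then $v_n<0$. A small perturbation of the path reaches any nearby endpoint, so by compactness the constants in Lemma \ref{lem:chain} are uniform on $\mathcal K$.
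\end{proof}

\section{Expansions for constant coefficients}\label{sec:const}

In this section $L_0=T-\ddiv(A_0\nabla\,\cdot)$, where $A_0$ is constant and $\Lambda^{-1}I\le A_0\le\Lambda I$.

\subsection{Smoothness away from the grazing set}

\begin{lemma}\label{lem:smooth}
Let $h$ solve $L_0h=0$ in $H_r(z_0)$, where $x_{0,n}\ge0$ and $r\le d(z_0)/2$. Then $z\mapsto h(z_0\circ S_rz)$ extends smoothly to $\overline{Q_{1/2}}$, and its derivatives of order $j$ are bounded by $C_j\|h\|_{z_0,r}$.
\end{lemma}

\begin{proof}
After translating and dilating, the domain is $Q_1\cap\{\zeta>0\}$ with $\zeta(t,x)$ affine. By \eqref{eq:geom}, either it is all of $Q_1$, in which case we replace $\zeta$ by $1$, or $T\zeta$ has a fixed sign for $v\in B_1$. If $T\zeta>0$, the extension of $h$ by zero solves the equation in $Q_1$, and we are in the first case. So we may assume $T\zeta\le0$.

Let $\xi\in C_c^\infty((-1,1)\times B_1\times B_1)$ equal $1$ near $\overline{Q_{1/2}}$. In $\mathcal O=\{t<0,\ \zeta>0\}\times B_1$ we have
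\[
L_0(\xi h)=F+\ddiv G,\qquad F=h\big(T\xi+\ddiv(A_0\nabla\xi)\big),\quad G=-2hA_0\nabla\xi .
\]
Extend $F,G$ by zero, and let $w$ be a solution in $\R^{1+n}\times B_1$ given by Lemma \ref{lem:energy}(d). The field $T$ points outwards on the whole $(t,x)$-boundary of $\mathcal O$. Therefore \eqref{eq:energy}, applied to $\pm(w-\xi h)$ with $s=0$ and test functions increasing to $1$, gives $w=\xi h$ in $\mathcal O$. Finally, $L_0w=0$ in a neighborhood of $\overline{Q_{1/2}}$, and $L_0$ is hypoelliptic \cite{Hor67}. So $w$ is smooth there, with derivatives controlled by its $L^2$ norm.
\end{proof}

\subsection{The stationary problem in one dimension}
Let $\Pi_r=[0,r^3]\times[-r,r]$. We use the classical maximum principle on rectangles in the $(x,v)$-plane: if $Ku\le0$, and $u\le0$ on the two horizontal sides, on the left side for $v\ge0$, and on the right side for $v\le0$, then $u\le0$. Indeed, for $s>0$, a maximum of $u+sv^2$ at any other point would give $K(u+sv^2)\ge0$ there. Smoothness of $u$ is needed only at those other points.

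\begin{lemma}\label{lem:W}
For each $\mu\in(-\frac52,\frac12)$ there is a continuous function $W_\mu$ on $\{x\ge0\}\setminus\{0\}$ with $d^\mu\le W_\mu\le Cd^\mu$, which off $\gamma_-$ is smooth and satisfies $KW_\mu\ge d^{\mu-2}$.
\end{lemma}

\begin{proof}
Choose $a,b>0$ with $a+b<1$ and $\frac12a-\frac52b=\mu$. The function $(y_1,y_2)\mapsto y_1^ay_2^b$ has negative definite Hessian for $y_1,y_2>0$. Since $K\phi=K\phi_x=0$ and $\phi_v\ne0$, we get $K(\phi^a\phi_x^b)>0$ off $\gamma_-$.

On the compact arc $\{d=1,\ x\ge0\}$, only the point $(0,1)$ remains to be treated. At this point, $V=d^\mu+9xd^{\mu-3}$ satisfies $V=1$ and $KV=9-\mu(\mu-1)>0$. So for small $s>0$, both $W=\phi^a\phi_x^b+sV$ and $KW$ have positive lower bounds on the arc. By homogeneity, a multiple of $W$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:1D}
Let $u$ be continuous on $\Pi_1$ and smooth on $\Pi_1\setminus\{0\}$, with $|u|\le1$, $|Ku|\le1$, and $u=0$ on $\gamma_-$.
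\begin{itemize}
\item[(a)] There is $a\in\R$ with $|a|\le C$ and $|u-a\phi|\le Cd^{1/2+\kappa}$ in $\Pi_1$. Here $\kappa\in(0,\frac12]$ is universal.
\item[(b)] If also $|u_{xx}|\le d^{-11/2}$ and $|Ku|+d^3|\partial_xKu|\le d^{\beta-2}$ for some $\beta\in\{2,3\}$, then
\[
|u-a\phi|+d^3|\partial_x(u-a\phi)|\le Cd^\beta\quad\text{in }\Pi_{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $w=4v-2v^2$ satisfies $Kw=4$, $w\ge0$ for $v\in[0,1]$, and $w(1)=2$. The maximum principle gives $|u|\le C_0\phi+w$ in $\Pi_1$ for a universal $C_0$. Let $a_-(r)$ and $a_+(r)$ be the best constants such that
\begin{equation}\label{eq:trap}
a_-\phi-w\le u\le a_+\phi+w
\end{equation}
in $\Pi_r\cap\{v\le0\}$. Since $w(0)=0$, we have $-C_0\le a_-\le a_+\le C_0$. Let $r$ be so small that $C_0\phi(r^3,1)\le1$. Then the maximum principle in $[0,r^3]\times[0,1]$ extends \eqref{eq:trap} to all of $\Pi_r$.

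Put $\omega=a_+(r)-a_-(r)$. The functions
\[
U_\pm=r^{-1/2}\big(w\pm(a_\pm\phi-u)\big)(S_r\,\cdot)
\]
are nonnegative stationary supersolutions in $\Pi_1$, and $U_++U_-\ge\omega\phi$ for $v\ge0$. So one of them, say $U_+$, is at least $c\omega$ on half of a fixed small cylinder at $(x,v)=(\frac12,\frac12)$.

Take $D$ and $\psi$ from Lemma \ref{lem:barrier} with $n=1$. Paths that stay in the interior of $\Pi_1$ lead from $(\frac12,\frac12)$ to all points of the face $\overline D\cap\{x=\delta\}$. Hence $U_+\ge c\omega$ on this face by Lemma \ref{lem:chain}, and $U_+\ge c\omega\psi$ in $D$ by Lemma \ref{lem:energy}(b). At $t=0$ we have $\psi\ge\phi-Cd\ge\phi/2$ in $\Pi_\theta\cap\{v\le0\}$, for a small universal $\theta$. Therefore $a_+(\theta r)\le a_+(r)-c\omega$.

In either case $a_+-a_-$ decreases by a fixed factor from $r$ to $\theta r$. So the nested intervals $[a_-(r),a_+(r)]$ have length at most $Cr^\kappa$ and shrink to a point $a$. Now (a) follows from \eqref{eq:trap}.

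(b) Let $g=u-a\phi$. For $(x,v)\in\Pi_{1/2}\setminus\{0\}$, Taylor's formula on $[x,x+s]$ with $s=d^{3+\kappa/2}$ gives
\[
|g_x|\le Cs^{-1}d^{1/2+\kappa}+Csd^{-11/2}\le Cd^{-5/2+\kappa/2}.
\]
Moreover, $|Kg_x|=|\partial_xKu|\le d^{\beta-5}$, and on $\gamma_-$ we have $|g_x|=|Ku|/v\le d^{\beta-3}$. Let $\mu=-\frac52+\frac\kappa4$ and $\tau>0$. The functions
\[
\pm g_x-CW_{\beta-3}-\tau W_\mu
\]
tend to $-\infty$ at the origin. For a large $C$ independent of $\tau$, the maximum principle shows that they are nonpositive in $\Pi_{1/2}$. Letting $\tau\to0$, we get $|g_x|\le Cd^{\beta-3}$.

For $v\ge0$ we integrate from $x=0$ and obtain $|g|\le Cx^{\beta/3}$. For $v<0$ let $r=\max\{x^{1/3},|v|\}$. Then $|g(x,0)|+|g(x,r)|\le Cr^\beta$, and $|g_{vv}|=|vg_x-Ku|\le Cr^{\beta-2}$ on $\{x\}\times[-r,r]$. Hence $|g(x,v)|\le Cr^\beta$.
\end{proof}

\subsection{Expansions of order three}\label{sec:centers}
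We expand at two kinds of centers $z_0$. In both cases we translate $z_0$ to the origin and write $H_r$ for the translate of $H_r(z_0)$. We define finite dimensional spaces $\cP_k$ of homogeneous solutions of degree $k$ to $L_0P=0$, and $|P|$ denotes the size of the coefficients of $P$.

\emph{Regular centers.} Here $x_{0,n}>0$ and $z_0\notin\cR_-$, and only radii $r\le d(z_0)/2$ are allowed. By \eqref{eq:geom}, no boundary condition is present. For $k\in\{0,1,2\}$, the space $\cP_k$ consists of the homogeneous polynomial solutions of degree $k$.

\emph{Grazing centers.} Here $z_0\in\gamma_0$, and we normalize $A_0=I$. This is achieved by applying to both $x$ and $v$ a linear map that preserves the half-space. Then
\[
L_0=L'+K,\qquad L'=\partial_t+v'\cdot\nabla_{x'}-\Delta_{v'},
\]
where $K$ acts on $(x_n,v_n)$. From $K\phi_v=-\phi_x$ and $3x\phi_x+v\phi_v=\frac12\phi$ one computes that
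\[
\chi=\tfrac25(v_n^2\phi+3x_n\phi_v)\qquad\text{satisfies}\qquad K\chi=-\phi .
\]
For $k\in\{\frac12,\frac32,\frac52\}$, the space $\cP_k$ consists of the functions $q\phi+(L'q)\chi$, where $q(t,v')$ is a homogeneous polynomial of degree $k-\frac12$. Thus $\cP_{1/2}=\R\phi$ and $\cP_{3/2}=\{(\ell\cdot v')\phi:\ell\in\R^{n-1}\}$.

\begin{proposition}\label{prop:const}
At a center of either kind, let $h$ solve $L_0h=0$ in $H_r$. Then there are $P_k\in\cP_k$ such that
\[
|P_k|\le Cr^{-k}N_r(h),\qquad N_s\Big(h-\sum_kP_k\Big)\le C(s/r)^3N_r(h)\quad\text{for }s\le r .
\]
\end{proposition}

\begin{proof}
By scaling we may assume $r=1$ and $N_1(h)=1$, and it suffices to consider small $s$. At a regular center, the claim follows from Lemma \ref{lem:smooth} and Taylor's formula. So let the center be grazing. The estimates below hold in a fixed cylinder at the origin, which we shrink finitely many times.

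\textbf{Step 1.} We show that $h$ is smooth in $z'=(t,x',v')$. Let $Y$ be one of the fields $-\partial_t$, $\partial_{x_j}$, $\partial_{v_j}+t\partial_{x_j}$, where $j<n$. Its flow preserves $L_0$ and the boundary condition, so the increments of $h$ along the flow are solutions.

Suppose that $h$ is H\"older continuous of order $\sigma$ along the flow. Theorem \ref{thm:Sil} shows that its incremental quotients of order $\sigma$ are uniformly H\"older continuous of order $\nu/3$ along the flow. This improves $\sigma$ by a fixed amount, until $h$ is Lipschitz along the flow \cite[Lemma 5.6]{CaCa95}. By Theorem \ref{thm:Sil} and Lemma \ref{lem:energy}(a), applied to the difference quotients, $Yh$ is then a bounded continuous solution. By induction, so is every $Y_1\cdots Y_mh$.

These functions and the derivatives of $h$ in $z'$ are combinations of one another, with coefficients that are polynomials in $t$. If $u$ is a derivative of $h$ in $z'$, then $Ku$ is a combination of such derivatives with polynomial coefficients, because $Kh=-L'h$. Hence Lemma \ref{lem:1D}(a) applies to $u(z',\cdot)$ after a fixed rescaling, the required smoothness being provided by Lemma \ref{lem:smooth}. It gives $|u|\le Cd^{1/2}$. Applying Lemma \ref{lem:smooth} with radius $d/2$ to the solutions $Y_1\cdots Y_mh$, we deduce that $|\partial_{x_n}^ju|\le Cd^{1/2-3j}$ for all such $u$ and $j\le2$.

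\textbf{Step 2.} Now Lemma \ref{lem:1D}(b) applies with $\beta=2$ to $h$ and to each of its derivatives in $z'$. Thus $h(z',x_n,0)/\phi(x_n,0)$ converges as $x_n\to0$, uniformly with all derivatives in $z'$, to a smooth function $a(z')$ with bounded derivatives. For $g=L'h-(L'a)\phi$ we also obtain
\[
|g|+d^3|\partial_{x_n}g|\le Cd^2 .
\]
Since $K(h-(L'a)\chi)=-g$, Lemma \ref{lem:1D}(b) with $\beta=3$ yields
\[
|h-a\phi-(L'a)\chi|\le Cd^3 .
\]
Let $q$ be the Taylor polynomial of $a$ of kinetic degree two. Then $|a-q|\le C|z|^3$ and $|L'a-L'q|\le C|z|$. So the solution $h-q\phi-(L'q)\chi$ is bounded by $C|z|^3$, and Lemma \ref{lem:energy}(a) controls its gradient.
\end{proof}

\section{Expansions for H\"older continuous coefficients}\label{sec:var}

We keep the setting of Subsection \ref{sec:centers} with $A_0=A(0)$, and rescale so that the equation holds in $H_1$. We write $u=O(r^\beta)$ if $N_r(u)\le Cr^\beta$ for all $r\le1$. We say that a source $F+\ddiv G$ has \emph{order $\beta$} if
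\[
r^2\|F\|_r+r\|G\|_r\le Cr^\beta\quad\text{for all }r\le1 .
\]
For example, a bounded function has order $2$. The constants in our conclusions depend on $u$ and the source only through the constants in the hypotheses.

\begin{lemma}\label{lem:camp}
Let $\beta<3$ be a real number different from the three degrees $k$. Let $u$ solve $L_0u=\mathsf f$ in $H_1$, where $N_1(u)\le C$ and $\mathsf f$ has order $\beta$. Then
\[
u=\sum_{k<\beta}P_k+O(r^\beta)\qquad\text{with }P_k\in\cP_k,\quad|P_k|\le C .
\]
\end{lemma}

\begin{proof}
Let $\beta'$ be the smallest of the degrees above $\beta$, or $3$ if there is none. Put $r_j=\theta^j$ and $u_0=u$. Suppose that $u_j$ solves $L_0u_j=\mathsf f$. Lemma \ref{lem:energy}(d) gives a solution $w_j$ of the same equation in $H_{r_j}$ with $N_{r_j}(w_j)\le Cr_j^\beta$. Let $P_k^j$ be given by Proposition \ref{prop:const} for $u_j-w_j$, and set $u_{j+1}=u_j-\sum_{k<\beta}P^j_k$.

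The numbers $e_j=r_j^{-\beta}N_{r_j}(u_j)$ satisfy
\[
e_{j+1}\le C\theta^{\beta'-\beta}e_j+C(\theta).
\]
Fix $\theta$ with $C\theta^{\beta'-\beta}\le\frac12$. Then $e_j\le C$, and therefore $|P_k^j|\le Cr_j^{\beta-k}$. So $P_k=\sum_jP_k^j$ converges for $k<\beta$, and
\[
N_{r_j}\Big(u-\sum_{k<\beta}P_k\Big)\le N_{r_j}(u_j)+C\sum_{k<\beta}\sum_{i\ge j}r_i^{\beta-k}r_j^k\le Cr_j^\beta .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exp}
Let $k\in\{\frac12,\frac32\}$ at a grazing center, and $k=1$ at a regular center. Let $u$ solve $Lu=\mathsf f$ in $H_1$ with $N_1(u)\le C$. If $k=\frac32$, assume that $u=O(r)$. Assume further that
\begin{itemize}
\item in case (i), $\mathsf f$ has order $k+\frac12$;
\item in case (ii), $\mathsf f$ has order $k+1+\eps$, up to a bounded additive constant if $k=1$.
\end{itemize}
Then $u=P+O(r^{k+\alpha})$ with $|P|\le C$. Here $P\in\cP_k$ at a grazing center, and $P$ is an affine function of $v$ at a regular center.
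\end{proposition}

\begin{proof}
We have $L_0u=\mathsf f+Eu$, where
\[
Eu=L_0u-Lu=\ddiv\big((A-A_0)\nabla u\big)+B\cdot\nabla u .
\]

\textbf{Step 1.} We first prove $u=P+O(r^{k+1/2})$, in both cases. If $u=O(r^\mu)$ up to an additive constant, then $Eu$ has order $\mu+\frac12$, since $A\in C^{1/2}$. The bound $u=O(r^\mu)$ is trivial for $\mu=-2n-\frac54$.

We now apply Lemma \ref{lem:camp} repeatedly with $\beta=\mu+\frac12$. These exponents lie in $\frac14+\frac12\mathbb Z$, so they are admissible. The only possible terms of degree less than $k$ are a constant if $k=1$, and a multiple of $\phi$ if $k=\frac32$. The latter vanishes because $u=O(r)$. After finitely many steps we reach $u=P+O(r^{k+1/4})$. Thus we may take $\mu=k$, and one more application gives the claim. This settles case (i).

\textbf{Step 2.} In case (ii), write $A=A_0+A_1(v)+O(|z|^{1+\eps})$ with $A_1$ linear, and put
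\[
E_1P=\ddiv(A_1\nabla P)+B(0)\cdot\nabla P .
\]
We claim that $L_0W=E_1P$ has a solution $W=O(r^{k+1})$. If $k=1$, then $E_1P$ is constant and $W$ is a multiple of $t$. We absorb the constant in $\mathsf f$ into $W$ in the same way.

At a grazing center, $E_1P$ is a linear combination of the following functions, where $i\le n$ and $j<n$:
\[
\phi_v,\ \ v_i\phi_{vv}\quad\text{if }k=\tfrac12,\qquad\qquad\phi,\ \ v_i\phi_v,\ \ v_iv_j\phi_{vv}\quad\text{if }k=\tfrac32 .
\]
Each of them equals $L_0W$ for some $W$ that is homogeneous of degree $k+1$ and vanishes on $\gamma_-$. This is read off from
\begin{equation}\label{eq:table}
\begin{gathered}
L_0(v_n\phi)=-2\phi_v,\qquad L_0(v_n\phi_v)=-3\phi_{vv},\qquad L_0(v_n^2\phi_v)=-2\phi_v-5v_n\phi_{vv},\\
L_0(t\phi)=\phi,\qquad L_0(v_n^2\phi)=-2\phi-4v_n\phi_v,
\end{gathered}
\end{equation}
together with $L_0(mw)=mL_0w-(\Delta_{v'}m)w$ for $m=m(v')$ and $w=w(x_n,v_n)$. The claim follows.

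By Step 1, $g=u-P=O(r^{k+1/2})$. Since now $|A-A_0|\le C|z|$, the source $Eg$ has order $k+\frac32$. Also $(E-E_1)P$ has order $k+1+\eps$. Therefore $L_0(g-W)$ has order $k+1+\eps<3$, and Lemma \ref{lem:camp} gives
\[
g-W=\sum_{j\le k+1}P_j+O(r^{k+1+\eps}).
\]
The terms with $j\le k$ vanish because $g-W=O(r^{k+1/2})$. Hence $g=O(r^{k+1})$.
\end{proof}

The linear map used to normalize $A(\bar z)$ at $\bar z\in\gamma_0$ changes the radii of cylinders by bounded factors only. So Proposition \ref{prop:exp} also holds without this normalization. In the original variables, the elements of $\cP_{1/2}$ and $\cP_{3/2}$ have the form $a\bar\phi$ and $\ell\cdot(v-\bar v)\,\bar\phi$, where
\[
\bar\phi=\phi(\lambda x_n,\lambda v_n),\qquad\lambda=A_{nn}(\bar z)^{-1/2}.
\]
By Lemma \ref{lem:phi} and homogeneity, $\bar\phi\ge cd^{1/2}$ outside $\cR_-$.

\section{Hopf lemma}\label{sec:Hopf}

By Lemma \ref{lem:energy}(a) and Proposition \ref{prop:exp}, at every $\bar z\in\gamma_0\cap Q_{2\rho}$ we have
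\begin{equation}\label{eq:first}
f_i=a_i\bar\phi+O(r^{1/2+\alpha})\quad\text{for }r\le4\rho,\qquad|a_i|\le C .
\end{equation}

\begin{proposition}\label{prop:Hopf}
It holds $a_2\ge c>0$.
\end{proposition}

\begin{proof}
Normalize $\bar z=0$ and $A(0)=I$. Consider $f=f_2(S_s\,\cdot)$ in $H_4$ for a small $s$ to be chosen. We keep the notation $L,E$ for the rescaled operators, whose coefficients satisfy $[A]_{C^{1/2}}+\|B\|_{L^\infty}\le Cs^{1/2}$.

Let $\psi$ be the barrier of Lemma \ref{lem:barrier}. Since $\|\nabla\psi\|_r\le Cr^{-1/2}$, the source $s^{-1/2}E\psi$ has order $1$, uniformly in $s$. Lemma \ref{lem:energy}(d) gives a solution of $Lw=E\psi$ in $H_4$ with $N_4(w)\le Cs^{1/2}$. Case (i) of Proposition \ref{prop:exp}, applied to $s^{-1/2}w$ with $k=\frac12$, shows that
\begin{equation}\label{eq:w}
\|w\|_r\le Cs^{1/2}r^{1/2}\le\tfrac12\|\phi\|_r\qquad\text{for all }r\le1,
\end{equation}
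provided $s$ is small.

The function $\psi+w$ solves $L(\psi+w)=L_0\psi$, and its source and inflow are fixed polynomials. By Theorem \ref{thm:Sil}, $w$ has a modulus of continuity on $H_2$ that is independent of $s$. Since its $L^2$ norm is at most $Cs^{1/2}$, it tends to zero uniformly on $\overline D$ as $s\to0$, at a rate depending only on the data. Fix $s$ such that \eqref{eq:w} holds and $\psi+w<0$ on $\Sigma$.

By Lemma \ref{lem:pos}, $f\ge c$ on $\overline D\cap\{x_n=\delta\}$. Moreover, $L(\psi+w)\le0\le Lf$ in $D$, and $\psi+w\le0$ on $\overline D\cap\gamma_-$. So Lemma \ref{lem:energy}(b) gives $f\ge c(\psi+w)$ in $D$. Using \eqref{eq:w} and $|\psi-\phi|\le C|z|$, we get
\[
\|f\|_r\ge c\big(\tfrac12\|\phi\|_r-Cr\big)\qquad\text{for small }r .
\]
Divide by $r^{1/2}$ and let $r\to0$. This gives $|a_2|\ge c$, and $a_2\ge0$ because $f_2\ge0$.
\end{proof}

\section{Higher order boundary Harnack estimates}\label{sec:BH}

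\subsection{Proof of the main result in flat domains}
We first transfer \eqref{eq:idea} to all points outside $\cR_-$.

\begin{lemma}\label{lem:point}
Let $z_0\in H_{2\rho}\setminus\cR_-$ and $d_0=d(z_0)$. Then $f_2(z_0)\ge cd_0^{1/2}$, and there is an affine function $p_{z_0}(v)$ with coefficients bounded by $C$ such that
\begin{equation}\label{eq:point}
\|f_1-p_{z_0}f_2\|_{z_0,r}\le Cr^{1+\alpha}(r+d_0)^{1/2}\qquad\text{for all }r\le\rho .
\end{equation}
\end{lemma}

\begin{proof}
Translate the grazing point $\bar z=(t_0,x_0',0,v_0',0)$ to the origin. Then $|z_0|\le d_0\le3\rho$, and so $H_r(z_0)\subset H_{r+d_0}$.

\textbf{Step 1. Expansion at $\bar z$.} By \eqref{eq:first} and Proposition \ref{prop:Hopf}, the solution $u=f_1-(a_1/a_2)f_2$ is $O(r)$. Its source is bounded, and zero in case (ii). So Proposition \ref{prop:exp} applies to $u$ with $k=\frac32$. We obtain
\[
f_2=a_2\bar\phi+g_{1/2},\qquad u=(\ell\cdot v)\bar\phi+g_{3/2},\qquad g_k=O(r^{k+\alpha}),\qquad|\ell|\le C .
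\]
With $\bar p=(a_1+\ell\cdot v)/a_2$, this gives
\begin{equation}\label{eq:diff}
w:=f_1-\bar pf_2=g_{3/2}-\frac{\ell\cdot v}{a_2}\,g_{1/2}=O(r^{3/2+\alpha}).
\end{equation}

\textbf{Step 2. Expansion at $z_0$.} Let us say that a function $g$ has \emph{size $m$} if there is an affine function $\pi(v)$ with
\[
|\pi(v_0)|+d_0|\nabla\pi|\le Cm,\qquad\|g-\pi\|_{z_0,r}\le Cm(r/d_0)^{1+\alpha}\quad\text{for }r\le d_0/4 .
\]
If $g$ is continuous, then $\pi(v_0)=g(z_0)$. We claim that $g_k$ has size $d_0^{k+\alpha}$.

Let $P\in\cP_k$ be the corresponding leading term. Then $Lg_k=F+EP$, where $F$ is bounded, and zero in case (ii). Hence $\tilde g=d_0^{-k-\alpha}g_k(S_{d_0}\cdot)$ solves the rescaled equation with source
\[
d_0^{2-k-\alpha}F(S_{d_0}\cdot)+\ddiv(\tilde A\nabla P)+\tilde B\cdot\nabla P,
\]
where $\tilde A=d_0^{-\alpha}\big(A(S_{d_0}\cdot)-A(0)\big)$ and $\tilde B=d_0^{1-\alpha}B(S_{d_0}\cdot)$. Consider the cylinder of radius $\frac14$ at the regular center $S_{1/d_0}z_0$. There $N_{1/4}(\tilde g)\le C$ by Step 1, and $P$ is smooth with bounded derivatives by \eqref{eq:geom}.

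In case (i) we have $k+\alpha\le2$, $\tilde A$ is bounded in $C^{1/2}$, and $\tilde B$ is bounded. Subtracting from $\tilde A\nabla P$ its value at the center, we see that the source has order $\frac32$. In case (ii), $\tilde A$ is bounded in $C^{1+\eps}$ and $\tilde B$ in $C^\eps$. Subtracting Taylor polynomials, we see that the source has order $2+\eps$ up to a bounded constant. In both cases, Proposition \ref{prop:exp} with $k=1$ proves the claim.

In particular, $f_2(z_0)\ge cd_0^{1/2}-Cd_0^{1/2+\alpha}$. This proves the lower bound when $d_0$ is small. Otherwise it follows from Lemma \ref{lem:pos}.

\textbf{Step 3. Division.} By Step 2, the smoothness of $\bar\phi$, and \eqref{eq:diff}, the function $f_2$ has size $d_0^{1/2}$ and $w$ has size $d_0^{3/2+\alpha}$. Let $\pi_2$ and $\pi_w$ be the corresponding affine functions. Let $q$ be the first order Taylor polynomial of $\pi_w/\pi_2$ at $v_0$. Since $\pi_2(v_0)\ge cd_0^{1/2}$, we have $|q(v_0)|+d_0|\nabla q|\le Cd_0^{1+\alpha}$. Put $p_{z_0}=\bar p+q$. Then
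\[
f_1-p_{z_0}f_2=w-qf_2=(w-\pi_w)-q(f_2-\pi_2)-\big(\nabla q\cdot(v-v_0)\big)\big(\nabla\pi_2\cdot(v-v_0)\big).
\]
For $r\le d_0/4$, each of the three terms on the right has norm at most $Cd_0^{1/2}r^{1+\alpha}$. For $r\ge d_0/4$ we have $|q|\le Cr^{1+\alpha}$ on $H_r(z_0)$, while Step 1 gives $\|w\|_{z_0,r}\le Cr^{3/2+\alpha}$ and $\|f_2\|_{z_0,r}\le Cr^{1/2}$. This proves \eqref{eq:point}.
\end{proof}

\begin{theorem}\label{thm:flat}
In the setting of \eqref{eq:setting}, $f_1/f_2$ is bounded by $C$ in $C^{3/2}(H_\rho\setminus\cR_-)$ in case (i), and in $C^{1,1}(H_\rho\setminus\cR_-)$ in case (ii).
\end{theorem}

\begin{proof}
Letting $r\to0$ in \eqref{eq:point} shows that $(f_1/f_2)(z_0)=p_{z_0}(v_0)$. So the quotient is bounded. Let $z_0,z_1\in H_\rho\setminus\cR_-$ with $t_1\le t_0$, and put $r=|z_0^{-1}\circ z_1|$. It remains to show that
\begin{equation}\label{eq:two}
|p_{z_0}-p_{z_1}|\le Cr^{1+\alpha}\quad\text{at }v_0\text{ and at }v_1 .
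\end{equation}
This is trivial if $r>\rho/2$. Otherwise, $H_r(z_1)\subset H_{2r}(z_0)\subset H_{2\rho}$ and $d(z_0)\le C(r+d(z_1))$, so \eqref{eq:point} gives
\begin{equation}\label{eq:twoL2}
\|(p_{z_0}-p_{z_1})f_2\|_{z_1,r}\le Cr^{1+\alpha}(r+d(z_1))^{1/2}.
\end{equation}

Let $\Theta=Q_1\cap\{t>-\frac14,\ x_n>\frac12,\ v_n<-\frac12\}$. We check that every $z\in z_1\circ S_r\Theta$ lies in $H_r(z_1)\setminus\cR_-$ and satisfies $d(z)\ge c(r+d(z_1))$. If $v_{1,n}\le0$, this follows from $x_n>x_{1,n}$ and $v_n<v_{1,n}-r/2$. If $v_{1,n}>0$, let $s=x_{1,n}^{1/3}>v_{1,n}$. Then $v_n<s-r/2$ and
\[
x_n>s^3-\tfrac14sr^2+\tfrac12r^3\ge\max\big\{(s-\tfrac r2)^3,\ \tfrac13(s^3+r^3)\big\}.
\]

By Lemma \ref{lem:point}, we thus have $f_2\ge c(r+d(z_1))^{1/2}$ on $z_1\circ S_r\Theta$. By \eqref{eq:twoL2}, the quadratic mean of $p_{z_0}-p_{z_1}$ over this set is at most $Cr^{1+\alpha}$. All norms on the space of affine functions are equivalent, so after rescaling we get $|p_{z_0}-p_{z_1}|\le Cr^{1+\alpha}$ on $\overline{B_r(v_1)}$. This proves \eqref{eq:two}.
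\end{proof}

\subsection{Boundary Harnack in non-flat domains}\label{sec:curved}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We flatten the boundary in the usual way, see \cite[Section 3]{Sil22}. Let $y=\Phi(x)$ be normal coordinates near $0$. Thus $\Phi_n$ is the signed distance to $\partial\Omega$, $D\Phi(0)$ is orthogonal, and $\Phi(-sn_0)=se_n$ for small $s$. Put $w=D\Phi(x)v$. In the variables $(t,y,w)$, the functions $f_i$ solve \eqref{eq:PDE} in $\{y_n>0\}$ with the same sources and with the coefficients
\[
D\Phi\,A\,D\Phi^{\mathrm t}\qquad\text{and}\qquad D\Phi\,B-D^2\Phi[v,v].
\]
Since $w_n=-v\cdot n_x$, the set $\cR_-$ becomes $\{y_n\le w_n^3\}$.

If $z,z_0$ lie in a bounded set and $r=|z_0^{-1}\circ z|$, then $|x-x_0|\le Cr^2$. Hence
\[
|y-y_0-(t-t_0)w_0|\le Cr^3,\qquad|w-w_0-D\Phi(x_0)(v-v_0)|\le Cr^2,
\]
and the same holds for the inverse map. So the change of variables preserves the kinetic H\"older norms of order at most two, up to constants.

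For a small $R=R(\Omega)$ and $\rho=R/100$, the new equation holds in $(-2,0]\times(B_R\cap\{y_n>0\})\times B_R$. The image of $H_{\rho/8}$ lies in the flat cylinder $H_\rho$, and the reference point is mapped to $(-1,\rho^3e_n,0)$. Dividing $f_2$ by $c_0$ and $f_1$ by $\|f_1\|_{L^\infty}+\|F_1\|_{L^\infty}$, we arrive at \eqref{eq:setting}. The result follows from Theorem \ref{thm:flat}.
\end{proof}

\begin{thebibliography}{KiWe26b}

\bibitem[CaCa95]{CaCa95} L. Caffarelli and X. Cabr\'e. \emph{Fully nonlinear elliptic equations}. AMS Colloquium Publications 43, 1995.

\bibitem[Cam65]{Cam65} S. Campanato. Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$. \emph{Ann. Mat. Pura Appl.} 69, 1965.

\bibitem[CNP10]{CNP10} C. Cinti, K. Nystr\"om, and S. Polidoro. A note on Harnack inequalities and propagation sets for a class of hypoelliptic operators. \emph{Potential Anal.} 33, 2010.

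\bibitem[DeSa15]{DeSa15} D. De Silva and O. Savin. A note on higher regularity boundary Harnack inequality. \emph{Discrete Contin. Dyn. Syst.} 35, 2015.

\bibitem[DoYa22]{DoYa22} H. Dong and T. Yastrzhembskiy. Global Schauder estimates for kinetic Kolmogorov-Fokker-Planck equations. arXiv:2209.00769.

\bibitem[Gol71]{Gol71} M. Goldman. On the first passage of the integrated Wiener process. \emph{Ann. Math. Statist.} 42, 1971.

\bibitem[GJW99]{GJW99} P. Groeneboom, G. Jongbloed, and J. A. Wellner. Integrated Brownian motion, conditioned to be positive. \emph{Ann. Probab.} 27:1283--1303, 1999.

\bibitem[GuMo22]{GuMo22} J. Guerand and C. Mouhot. Quantitative De Giorgi methods in kinetic theory. \emph{J. \'Ec. polytech. Math.} 9, 2022.

\bibitem[HLW24]{HLW24} C. Henderson, G. Lucertini, and W. Wang. A kinetic Nash inequality and precise boundary behavior of the kinetic Fokker-Planck equation. arXiv:2407.08785.

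\bibitem[H\"or67]{Hor67} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119, 1967.

\bibitem[KiWe26a]{KiWe26a} K. Kim and M. Weidner. Sharp regularity near the grazing set for kinetic Fokker-Planck equations. arXiv:2603.04121.

\bibitem[KiWe26b]{KiWe26b} K. Kim and M. Weidner. Boundary Harnack estimates of optimal order for kinetic Fokker-Planck equations. arXiv:2606.10185.

\bibitem[Lio61]{Lio61} J.-L. Lions. \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}. Springer, 1961.

\bibitem[Loh23]{Loh23} A. Loher. Quantitative Schauder estimates for hypoelliptic equations. arXiv:2305.00463.

\bibitem[Nys26]{Nys26} K. Nystr\"om. Boundary Harnack inequalities for Kolmogorov equations in asymptotically cylindrical Lipschitz domains. arXiv:2608.29813.

\bibitem[RoWe25]{RoWe25} X. Ros-Oton and M. Weidner. Optimal regularity for kinetic Fokker-Planck equations in domains. arXiv:2505.11943.

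\bibitem[Sil22]{Sil22} L. Silvestre. H\"older estimates for kinetic Fokker-Planck equations up to the boundary. \emph{Ars Inven. Anal.}, Paper No. 6, 2022.

\bibitem[Zhu25]{Zhu25} Y. Zhu. Sharp boundary regularity properties for hypoelliptic kinetic equations. arXiv:2509.02536.

\end{thebibliography}

\end{document}
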